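# Universality classes of sandpile models on quenched substrates with precise toppling balance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have suggested that a sandpile lies in the BTW class exactly when every site loses in one toppling as many grains as it gains from one toppling of each neighbor. We prove that this balance is neither sufficient nor necessary. A balanced rule on the square lattice has a stream function. If this function is flat, waves and boundary avalanches have the BTW exponents, however asymmetric the rule is. If it is layered with roughness exponent $\zeta$, their size exponents are $1+\zeta/(2+\zeta)$ and $1+1/(2+\zeta)$. A substrate of nested loops with square symmetry gives a second continuum of classes. Conversely, some rules that violate the balance at every site have exactly the BTW avalanches.

---

A classification of critical systems is complete only when the class of a model can be read from its microscopic rules. For sandpiles, the standard examples of self-organized criticality, no such reading has been established. Simulations separate the deterministic model of Bak, Tang and Wiesenfeld (BTW) [1], whose avalanche sizes appear to be multiscaling [2], from the stochastic Manna model [3]. We ask which property of a deterministic toppling rule places it with the BTW model.

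The rule is encoded in a toppling matrix (TM) [4]. When a site $x=(x_1,x_2)$ of the square lattice topples, it sends $c(x,y)\ge0$ grains to each nearest neighbor $y$. It topples when its height reaches $H_x=\sum_yc(x,y)$. The TM has entries $\Delta_{xx}=H_x$ and $\Delta_{xy}=-c(x,y)$, and the BTW model is $c\equiv1$. The pile occupies $\Lambda=\{1,\dots,L\}^2$, and grains leaving $\Lambda$ are lost. The TM has *precise balance* if at every site

$$H_x=H'_x:=\sum_yc(y,x).\tag{1}$$

An avalanche started at $z$ splits into *waves*, each consisting of one toppling of $z$ followed by the relaxation of all other sites [5].

Karmakar, Manna and Stella [6] found numerically that random symmetric TMs behave like the BTW model and unbalanced ones like the Manna model. Karmakar and Manna [7] then built asymmetric balanced TMs from closed self-avoiding trails and again observed BTW statistics. They concluded that (1) alone decides the class. A mean drift must be excluded from this claim, as the directed model of Dhar and Ramaswamy [8] shows. For the BTW model itself, waves have size exponent $1$ [5,9] and boundary avalanches have exponent $3/2$ [10]. Rigorous work on that model includes inequalities for avalanche exponents [11], finiteness of planar avalanches [12], and wave size laws in dimensions two to four [13]. We know of no proved size exponents for quenched asymmetric TMs without drift.

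In this paper we obtain such exponents and show that the proposed criterion fails in both directions. We study three quantities in the stationary state of a fixed TM:

1. the number $S$ of topplings caused by a grain added at a uniformly chosen site;
2. the mean number $M(s)$ of waves of size at least $s$ per such grain;
3. the probability $P_b(s)$ of at least $s$ topplings when the grain is added at a boundary site $z$, chosen with probability proportional to $\beta(z)=\sum_{y\notin\Lambda}c(y,z)$.

Fix $K=K(L)$ with $\ln^2L\le K=L^{o(1)}$. We write $X\lesssim Y$ if $X\le K^CY$ for large $L$, and $X\approx Y$ if also $Y\lesssim X$. Constants $C$ depend only on the fixed parameters of the substrate. *Negligible* means smaller than every power of $1/L$.

Condition (1) says that the current $j(x,y)=c(x,y)-c(y,x)$ has no divergence. Hence there is a *stream function* $\psi$ on the faces such that $j(x,y)$ is the value to the left of the bond $x\to y$ minus the value to its right. For $0\le\zeta<1$, we say that a balanced TM has *roughness* $\zeta$ if the following hold in $[-10L,10L]^2$.

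- **(a)** Every bond satisfies $1\le c(x,y)+c(y,x)\le K$.
- **(b)** There is a function $\phi$ with $|\psi-\phi(r)|\le K$ on the $r$-th row of faces, for every $r$.
- **(c)** If $\zeta=0$, then $\phi=0$. If $\zeta>0$, then $|\phi(r)-\phi(r')|\le K|r-r'|^\zeta$, and $\max_I\phi-\min_I\phi\ge|I|^\zeta/K$ on every interval $I$ of at least $K$ rows.

**Theorem 1.** *Let the TM have roughness $\zeta$, and put $D=(2+\zeta)/(1+\zeta)$. Then, for $1\le s\le K^{-C}L^D$,*

$$\langle S\rangle\approx L^{2/(1+\zeta)},\qquad M(s)\approx s^{-\zeta/(2+\zeta)},\qquad P_b(s)\approx s^{-1/(2+\zeta)},\tag{2}$$

*and ${\rm Prob}(S\ge s)\lesssim s^{-\zeta/(2+\zeta)}$. Both $M(s)$ and $P_b(s)$ are negligible for $s\ge K^CL^D$.*

The size exponents are therefore $\tau_w=1+\zeta/(2+\zeta)$ for waves and $\tau_b=1+1/(2+\zeta)$ for boundary avalanches. Summing the tails gives the corresponding moment exponents $\sigma(q)=\max\{0,D(q-\tau+1)\}$ for all $q>0$. The hypotheses leave the symmetric part of the TM free within (a) and allow any bounded change of $\psi$. Each $\zeta$ thus labels a whole class of substrates, and every $\zeta$ occurs.

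*Short-range disorder has $\zeta=0$.* Let $c$ be bounded, balanced and satisfy (a). Suppose that the currents have zero mean and a finite range of dependence. Two faces of the square are joined by a unit flow on the dual lattice of energy at most $C\ln L$, and their difference in $\psi$ is the sum of the currents weighted by this flow. Split the bonds into boundedly many independent families. Hoeffding's inequality shows that the difference exceeds $\ln^2L$ with negligible probability. So Theorem 1 applies almost surely for large $L$. Symmetric TMs obeying (a) also have $\zeta=0$, since $\psi=0$.

*Random rows have $\zeta=1/2$.* Start from $c\equiv1$ and send one extra grain along each row, to the left or right according to a fair coin. Then $\phi=\psi$ is a simple random walk. The first part of (c) follows from Hoeffding's inequality, with $K=\ln^2L$. The second is trivial when $|I|\le K^2$. Otherwise cut $I$ into order $K^2$ blocks, each of which gives the required variation with probability at least $1/2$. This substrate is the layered flow of Matheron and de Marsily [14], whose known $t^{3/4}$ spreading corresponds to $\langle S\rangle\approx L^{4/3}$.

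*Any $0<\zeta<1$ is possible.* For a large constant $\gamma$, take

$$\phi(r)=\sum_{k\ge1}\gamma^{k\zeta}\left[\sin(\gamma^{-k}r+\alpha_k)-\sin\alpha_k\right],\qquad\psi=\lfloor\phi+\alpha_0\rfloor,$$

and add the resulting currents to $c\equiv1$. This Weierstrass series is Lipschitz and $\zeta$-Hölder. Between consecutive extrema its $k$-th term changes by $2\gamma^{k\zeta}$. All other terms together change by at most $\gamma^{k\zeta}[2/(\gamma^\zeta-1)+\pi/(\gamma^{1-\zeta}-1)]\le\gamma^{k\zeta}$, which gives (c). With independent uniform phases and $\alpha_0$ uniform on $[0,1]$, the TM is bounded, stationary and has zero mean current.

Layered substrates have a preferred axis, but the failure of the criterion does not depend on this. Fix $\kappa\in[1/2,1)$ and a large integer $\ell_0$, and put

$$w_k=\lceil\ell_{k-1}^\kappa\rceil,\qquad\ell_k=2\ell_{k-1}+2w_k.$$

A cell of level $0$ is a square of side $\ell_0$. A cell of level $k$ is a $2\times2$ block of cells of level $k-1$, surrounded by a *frame* of thickness $w_k$. The frame consists of $w_k$ concentric square loops. Start from $c\equiv1$ and send one extra grain along each loop, using a single sense of rotation within each frame. The TM is balanced and $c\in\{1,2\}$. If the senses are chosen by fair coins, its law has all the symmetries of the square and zero mean current.

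**Theorem 2.** *Let $\Lambda$ be a cell of level $n$, and let $K=\ln^2L$. For every choice of senses and $1\le s\le K^{-C}L^2$,*

$$\langle S\rangle\approx L^{1+\kappa},\qquad M(s)\approx s^{-(1-\kappa)/2}.$$

The BTW and Manna models both have $\langle S\rangle$ of order $L^2$. These substrates, and those with $\zeta>0$, therefore belong to neither class.

For the converse, take the BTW rule on a graph of bounded degree, and choose pairwise nonadjacent *relay* sites in the pile, each of degree at least two. Let every neighbor of a relay of degree $d$ send it $d$ grains instead of one. The relay has $H=d$ and $H'=d^2$, and its neighbors are unbalanced too. Form a multigraph $\Gamma^*$ by deleting each relay and joining its neighbors in pairs, with exterior sites acting as the sink.

**Theorem 3.** *For a grain added at a non-relay site, the stationary toppling numbers of the non-relay sites have exactly the law of the BTW model on $\Gamma^*$. For every $q>0$, the moments $\langle S^q\rangle$ of the two models agree within constant factors.*

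Relays on one sublattice of the honeycomb lattice give the triangular-lattice BTW model. Relays on alternate columns of the square lattice, with the vertical bonds of those columns removed, give the original BTW model. In both cases (1) fails at every site.

We begin the proofs with the inner structure of the waves. For $V\subset\Lambda$, let $\Delta_V$ be the restriction of the TM to $V$. Put $G_V=\Delta_V^{-1}$, extended by zero, and $G=G_\Lambda$. Under (1) and (a), grains can reach the exterior from every site, because a set with no outflow would have no inflow. We use the following standard facts [4,15].

- The stationary measure is uniform on the $\det\Delta_V$ recurrent configurations. Adding a grain and relaxing permutes them.
- A grain added at $z$ causes on average $G_V(z,x)$ topplings at $x$.
- A stable configuration $h$ is recurrent if and only if there is no nonempty $B\subset V$ with $h_x<\sum_{y\in B}c(y,x)$ for all $x\in B$.

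A *forest* on $V$ assigns to each $x\in V$ a neighboring parent $y$, possibly outside $V$, without creating cycles. Its weight is the product of the numbers $c(y,x)$. By the matrix-tree theorem the weights sum to $\det\Delta_V$. Let $\mu_z$ give each forest on $\Lambda\setminus\{z\}$ its weight divided by $\det\Delta_\Lambda$, and let $W$ consist of $z$ and its descendants. The next lemma is the asymmetric form of the wave–forest correspondence [5,11,16].

**Lemma 1.** *A site topples at most once in a wave. The mean number of waves with support $B$, per grain added at $z$, is $\mu_z(W=B)$.*

*Proof.* The first site to topple twice would have received at most $H'_x=H_x$ grains, which is too few. For the same reason every wave begins with height exactly $H_z$ at $z$.

Consider pairs formed by a recurrent configuration and one of its waves. Map each pair to the configuration $\xi$ on $\Lambda\setminus\{z\}$ just before that wave. This $\xi$ is recurrent on $\Lambda\setminus\{z\}$, since recurrence is preserved by restriction and by adding grains and relaxing. The map is injective: $\xi$ determines the number of remaining waves and the final state, and the final state determines the initial one. There are $G(z,z)\det\Delta_\Lambda=\det\Delta_{\Lambda\setminus\{z\}}$ pairs, so the map is a bijection.

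Now draw $c(y,x)$ arcs from $y$ to $x$, and declare $z$ and the exterior burnt. Process arcs out of burnt sites one at a time in a fixed order, giving priority to arcs out of $z$ and its descendants. Each arc delivers one grain. When a site reaches its threshold it burns, and that arc becomes its parent arc. All sites burn exactly when $\xi$ is recurrent, and the tree of $z$ is the wave.

Conversely, given the parent arcs, run the same procedure and let each site burn when its parent arc is processed. Set $\xi_x=H_x-n_x$, where $n_x$ counts the arcs into $x$ processed up to and including that one. By (1), $1\le n_x\le H_x$. The two constructions are mutually inverse. ∎

Let $E$ denote the average over the weighted random forest on $\Lambda$. Call a site with an exterior parent, together with its descendants, a *tree*. If $\beta(z)>0$, then $z$ receives fewer than $H_z$ grains in a wave, so its avalanche is a single wave. Giving $z$ an exterior parent multiplies the weight by $\beta(z)$. Also $\sum_z\beta(z)\approx L$, by (a) and the equality of inflow and outflow. Hence

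$$P_b(s)\approx L^{-1}E\,\#\{\text{trees with at least }s\text{ sites}\}.\tag{3}$$

Next fix $N\subset\Lambda$, and let $V$ be the set of sites of $\Lambda$ that lie on none of the forest paths from $N$ to the exterior. Then

$$\mu_z(W\cap N=\emptyset,\ x\in W)=E\,G_V(z,x).\tag{4}$$

To see this, fix these paths and call their weight $\omega$. They have probability $\omega\det\Delta_V/\det\Delta_\Lambda$. By Lemma 1 applied to $V$, the completions with extra root $z$ and $x\in W$ have total weight $G_V(z,x)\det\Delta_V$. A symmetric version of (4) is used in [13].

By Wilson's theorem [17], the forest can be grown from the sites in any order. One runs the *reversed walk*, which jumps from $x$ to $y$ at rate $c(y,x)$, until it hits an earlier path or the exterior, and then erases its loops. Its generator is $-\Delta^T$. So $\sum_zG_V(z,x)$ is its mean lifetime in $V$ when started at $x$. Transposing $\Delta$ only changes the sign of $\psi$, so the three analytic lemmas below hold for both $\Delta$ and $\Delta^T$.

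Write $a(x,y)=[c(x,y)+c(y,x)]/2\ge1/2$, and let $\nabla$ denote the difference along a bond. On a face, let $\partial_1u$ and $\partial_2u$ be the averages of the two horizontal and the two vertical differences. Collecting the current terms face by face gives, for finitely supported $v$,

$$(v,\Delta u)=\sum_{\rm bonds}a\,\nabla v\,\nabla u-\sum_{\rm faces}\psi\,(\partial_1v\,\partial_2u-\partial_2v\,\partial_1u).\tag{5}$$

Adding a constant to $\psi$ leaves (5) unchanged, and $(u,\Delta u)\ge\frac12\|\nabla u\|^2$. Unmarked norms are $\ell^2$ norms. The first estimate uses the exponential weight method of Davies [18].

**Lemma 2.** *Assume roughness $\zeta$, and let $1\le t\le L^3$. Except with negligible probability, the walk killed outside $\Lambda$ moves at most $K^2t^{1/2}$ vertically and $K^5t^{(1+\zeta)/2}$ horizontally up to time $t$.*

*Proof.* Let $e$ be a coordinate unit vector and $\rho(x)=x\cdot e$. For $u$ supported in $V\subset\Lambda$,

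$$(e^{\lambda\rho}u,\Delta e^{-\lambda\rho}u)=\sum a(\nabla u)^2-\sum_x\big[2a(\cosh\lambda-1)-j\sinh\lambda\big]u(x)u(x+e),$$

where $a$ and $j$ are taken on the bond $(x,x+e)$. This $j$ is a difference of $\psi$ perpendicular to $e$. We may therefore subtract a constant from $\psi$, and for vertical $e$ we may subtract $\phi$. Suppose the remainder is at most $m$ on the faces touching $V$, where $m\ge K$. Summation by parts gives $|\sum j\,u(x)u(x+e)|\le Cm\|u\|\|\nabla u\|$. The form is thus at least $-Cm^2\lambda^2\|u\|^2$ for $|\lambda|\le1$.

Take $\lambda=\pm1/(m\sqrt t)$. Up to time $t$, the transition probabilities in $V$ are then at most $C\exp[-|\rho(x)-\rho(y)|/(m\sqrt t)]$. Jump rates are at most $4K$. Summing over sites and integrating over time, a displacement beyond $Km\sqrt t$ has negligible probability. Vertically, use $V=\Lambda$ and $m=K$. Horizontally, let $V$ consist of the rows within $K^2\sqrt t$ of the start, where (c) allows $m=K^4t^{\zeta/2}$. ∎

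The main step is to show that any lattice path absorbs the walk efficiently, whatever its shape. Call a rectangle $R$ of $\ell\times w$ faces *admissible* in either of two cases. The first is $\ell\approx w$. The second is that, on $R$, $\psi$ is within $K$ of a constant plus a function $\varphi(r)$ of the row, with

$$\sum_r\varphi=0,\qquad\sum_r\varphi^2\gtrsim w\Phi^2,\qquad w\lesssim\ell\lesssim w\Phi,\qquad\text{where }\Phi=\max|\varphi|.$$

The following inequality is in the spirit of variational bounds for convection-enhanced diffusion [19] and of kinetic Poincaré inequalities [20].

**Lemma 3.** *Let $R$ be admissible, and let $U$ be a function on its sites with mean $U_R$. Then*

$$\sum_R|U-U_R|\lesssim w\|\nabla U\|_1+w^2\|\Delta U\|_1,\tag{6}$$

*where the norms are over the bonds and the interior sites of $R$, respectively.*

*Proof.* For $\ell\approx w$ this is the ordinary Poincaré inequality. In the second case, let $\hat U(i,r)$ be the average of $U$ over the corners of the face in column $i$ and row $r$. Put

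$$\bar U(i)=\sum_r\varphi(r)^2\hat U(i,r)\Big/\sum_r\varphi(r)^2,$$

and let $m$ be the mean of $\bar U$.

We use the test function $v=g(x_1)\chi(x_2)$. The factor $\chi$ has increments $\chi'=\varphi/\sum\varphi^2$. The factor $g$ has increments $g'$ equal to ${\rm sign}(\bar U-m)$ minus its mean. Both increments sum to zero, so we may take $v$ to vanish on and outside the boundary of $R$. Admissibility gives $|\chi'|\lesssim1/(w\Phi)$, $|\chi|\lesssim1/\Phi$ and $|g|\le2\ell$. Hence

$$|v|\lesssim w,\qquad|\nabla v|\lesssim1,\qquad|\varphi\,\partial_1v|\lesssim1.$$

Summation by parts along the rows gives the exact identity

$$-\sum_{\rm faces}\varphi\,\partial_2v\,\partial_1U=\sum_ig'(i)\bar U(i)=\sum_i|\bar U(i)-m|.$$

By the bounds on $v$, every other term of (5) is $\lesssim\|\nabla U\|_1+w\|\Delta U\|_1$. So the same bound holds for $\sum_i|\bar U(i)-m|$. Finally, at a corner of any face in column $i$, $|U-\bar U(i)|$ is at most the sum of $|\nabla U|$ over the bonds of that column of faces. Summing over sites gives (6) with $m$ in place of $U_R$. Replacing $m$ by $U_R$ costs at most a factor two. ∎

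We apply (6) to squares of functions, because the square satisfies a useful equation even on an absorbing set. Put

$$e_u(x)=\sum_{y\sim x}[u(x)-u(y)]^2+|u(x)\,\Delta u(x)|.$$

The identity $\Delta(u^2)(x)=2u(x)\Delta u(x)-\sum_yc(x,y)[u(x)-u(y)]^2$ and the Cauchy–Schwarz inequality give

$$|\Delta(u^2)|\lesssim e_u,\qquad\|\nabla(u^2)\|_1\le C\|u\|\|\nabla u\|.\tag{7}$$

**Lemma 4.** *Let $R=p+[-\ell,\ell]\times[-w,w]$ and its upper and lower halves be admissible. If $u$ vanishes on a lattice path from $p$ to the boundary of $R$, then $\sum_Ru^2\lesssim w^2\sum_Re_u$.*

*Proof.* Put $X=\sum_Ru^2$ and $Y=w^2\sum_Re_u$. By (6) and (7), the total deviation of $u^2$ from its mean on $R$ is $\lesssim\sqrt{XY}+Y$. It suffices to find a set $B$, filling a fixed fraction of $R$, with $\sum_Bu^2\lesssim\sqrt{XY}+Y$. Indeed, this gives $X\lesssim\sqrt{XY}+Y$, and hence $X\lesssim Y$.

Stop the path when it first reaches the boundary. Suppose it has moved more than $\ell/3$ horizontally. Let $B$ be the union of the columns it meets. Each contains a zero of $u$, so the one-dimensional Poincaré inequality gives $\sum_Bu^2\le CY$.

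Otherwise part of the path crosses the upper or lower half $R'$ vertically, within its middle third. Let $\tilde u=u$ at the sites joined to the left side of $R'$ by a path in $R'$ that avoids this crossing, and let $\tilde u=0$ elsewhere. By planarity, $\tilde u=0$ on the right third of $R'$, while $\tilde u=u$ on its left third $B$. Since $u$ vanishes on the crossing, $|\nabla\tilde u|\le|\nabla u|$ on the bonds of $R'$. Also $\Delta\tilde u=\Delta u$ at the interior sites where $\tilde u\ne0$. Apply (6) and (7) to $\tilde u^2$ on $R'$. As $\tilde u$ vanishes on a fixed fraction of $R'$, we obtain $\sum_Bu^2\le\sum_{R'}\tilde u^2\lesssim\sqrt{XY}+Y$. ∎

We now turn to the size distributions. We grow the forest from successively finer nets of points, a device that goes back to [21].

**Lemma 5.** *Let $0\le\theta<1$. Let $A_k$, $k_0\le k\le n$, be increasing numbers with $n\le K$, $A_{k_0}\approx1$ and $A_{k+1}\approx A_k$, and put $t_k=A_k^{1-\theta}$. Suppose there are sets $N_k\subset\Lambda$ with $|N_k|\lesssim L^2/A_k$ and $N_n=\emptyset$, and that for each $k$:*

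*(i) $\sum u^2\lesssim t_k\sum e_u$ whenever $u$ vanishes outside $\Lambda$ and on a path from each point of $N_k$ to the exterior;*

*(ii) $\sum_z\sum_{x\in Q_z}G(z,x)\gtrsim L^2t_k$ for some sets $Q_z$ with $|Q_z|\le9A_k$.*

*Then $\langle S\rangle\approx t_n$. For $1\le s\le K^{-C}A_n$, we have $M(s)\approx s^{-\theta}$ and ${\rm Prob}(S\ge s)\lesssim s^{-\theta}$.*

*Proof.* Let $V\subset\Lambda$ avoid a path from each point of $N_k$ to the exterior, and let $u=G_Vf$. By (5), $\sum e_u\le C\|u\|\|f\|$. So (i) gives $\|G_V\|\lesssim t_k$. The lifetime $T$ of the reversed walk in $V$ has $i$-th moment $i!\,(G_V^T)^i1\le i!\,L\|G_V\|^i$. The mean of $\exp(T/2\|G_V\|)$ is therefore at most $2L$. Consequently

$$T\lesssim t_k\quad\text{in mean, and also outside an event of negligible probability.}\tag{8}$$

Since $\langle S\rangle=L^{-2}(1,G1)$, the case $k=n$ and (ii) give $\langle S\rangle\approx t_n$.

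Given $1\le s\le A_n$, choose $k$ with $A_k\approx s$. List $N=\bigcup_{i\ge k}N_i$ in order of decreasing $i$. Consider a point $p\in N_i$. By (4), the $\mu_z$-mass of waves whose first listed point is $p$ equals $E\,G_V(z,p)$, where $V$ is the complement of the paths from the earlier points. These points include $N_{i+1}$, so by (8) the sum over $z$ is $\lesssim t_{i+1}$. Hence

$$L^{-2}\sum_z\mu_z(W\cap N\ne\emptyset)\lesssim\sum_{k\le i<n}\frac{t_{i+1}}{A_i}\lesssim s^{-\theta}.$$

By (4) and (8) again, waves that miss $N$ contribute on average $\lesssim t_k$ topplings per grain. Markov's inequality now bounds both $M(s)$ and ${\rm Prob}(S\ge s)$ by $K^Cs^{-\theta}$.

For the lower bound, $\mu_z(x\in W)=G(z,x)$, so (ii) and the upper bound give

$$A_k^{1-\theta}\lesssim L^{-2}\sum_z\int\min(|W|,9A_k)\,d\mu_z=\int_0^{9A_k}M\le K^Cs^{1-\theta}+9A_kM(s).\tag{9}$$

Choose the least $k$ with $A_k\ge K^{C'}s$. For large $C'$ the first term on the right can be absorbed on the left, leaving $M(s)\gtrsim s^{-\theta}$. ∎

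**Proof of Theorem 1.** Put $w_k=2^k$, $\ell_k=\lceil w_k^{1+\zeta}\rceil$, $A_k=w_k\ell_k$ and $\theta=\zeta/(2+\zeta)$. Start at the first $k_0$ with $w_{k_0}\ge K$, and stop at the first $n$ with $\ell_n>L$. Then $t_k\approx w_k^2$, $w_n\approx L^{1/(1+\zeta)}$ and $A_n\approx L^D$.

Consider the rectangles of half-sides $\ell_k,w_k$ that are centered on $\ell_k\mathbb Z\times w_k\mathbb Z$ and meet $\Lambda$. They cover $\Lambda$ with bounded overlap and lie in $[-10L,10L]^2$. They and their halves are admissible. For $\zeta=0$ this is immediate. For $\zeta>0$, take $\varphi$ to be $\phi$ minus its mean. Condition (c) gives $\Phi\approx w_k^\zeta$, and the Hölder bound gives $|\varphi|\ge\Phi/2$ on $\gtrsim w_k$ rows.

Let $N_k$ be the set of centers in $\Lambda$. Every exterior site is joined to infinity outside $\Lambda$, so Lemma 4 applies to all these rectangles and gives (i).

For (ii), let $Q_z=z+[-\ell_k,\ell_k]\times[-w_k,w_k]$, with $z$ at distance at least $L/4$ from the exterior. By Lemma 2, the walk with generator $-\Delta$ stays in $Q_z\cap\Lambda$ for a time $w_k^2/K^{12}$ with probability at least $1/2$. If this time is below one, use $G(z,z)\ge1/(4K)$ instead. Lemma 5 now gives the statements on $S$ and $M$.

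By (8) with $k=n$ and Lemma 2, $G(z,x)$ is negligible when $|x_2-z_2|>K^Cw_n$. So waves with more than $K^CLw_n$ sites have negligible mass. As $Lw_n\approx L^D$ and boundary avalanches are waves, this proves both cutoffs.

For the upper bound on $P_b$, let $B_k$ consist of the sites within $K^C\ell_k$ of the left or right side of $\Lambda$, or within $K^Cw_k$ of its top or bottom. Suppose the paths from $N_k$ have been grown. By (8) and Lemma 2, a walk started outside $B_k$ hits these paths before the exterior, except with negligible probability.

Grow the paths from $N_{n-1},\dots,N_k$ in this order. Up to a negligible event, a point of $N_i$ starts a new tree only if it lies in $B_{i+1}$, and $|N_i\cap B_{i+1}|\lesssim L/w_i$. Thus $\lesssim L/w_k$ trees meet these nets. Any site may be taken next in Wilson's algorithm, so a union bound shows that all other trees lie in $B_k$. Since $|B_k|\lesssim L\ell_k$, (3) gives $P_b(s)\lesssim1/w_k+\ell_k/s$. Choosing $A_k\approx s$ yields $P_b(s)\lesssim s^{-1/(2+\zeta)}$.

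For the lower bound, fix $k<n$. Let $T$ be the exit time from $\Lambda$ of the reversed walk started at $x$, and let $1-u(x)$ be the mean of $e^{-T/w_k^2}$. Then $u=0$ outside $\Lambda$, and $\Delta^Tu=(1-u)/w_k^2$ inside. Put $Z=\sum_\Lambda(1-u)$. By (5), $\sum e_u\le CZ/w_k^2$, with $e_u$ defined using $\Delta^T$.

Apply Lemma 4 to the rectangles centered on the exterior column $x_1=0$. They cover the first $\ell_k$ columns of $\Lambda$, and $u^2\ge1-2(1-u)$. So $L\ell_k-2Z\lesssim Z$, that is, $Z\gtrsim L\ell_k$. The probabilities that $T\le Kw_k^2$ therefore sum over $x$ to $\gtrsim L\ell_k$.

The root of the tree of $x$ is the site from which this walk exits. By Lemma 2, on average $\gtrsim L\ell_k$ sites lie in a rectangle of area $A\approx A_k$ centered on their own root. Each tree contains at most $A$ such sites. By (3),

$$\int_0^AP_b\gtrsim\ell_k\approx A^{1-1/(2+\zeta)}.$$

The truncation used in (9) now gives $P_b(s)\gtrsim s^{-1/(2+\zeta)}$. ∎

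**Proof of Theorem 2.** Here $\ell_k$ and $w_k$ are the side and frame thickness of a cell, and $c\equiv1$ outside $\Lambda$. The series $\sum w_k/\ell_k$ converges. So $\ell_k$ is of order $2^k$, and the cells of any one level cover a fixed fraction of $\Lambda$. We check Lemma 5 with $A_k=\ell_k^2$, $\theta=(1-\kappa)/2$ and $t_k\approx\ell_kw_k$. When the level is clear we drop the index. Note that $\ell\le3w^2$.

For (ii), let $Q$ be a cell of level $k$, and let $d(x)$ be the distance from $x$ to its complement. The function $v=\min(d,w)$ is constant along every loop. So $\Delta^Tv=\Delta_0v$, where $\Delta_0$ is the BTW matrix. With $u=G_Q1$ we have $\|\nabla u\|^2\le\sum u$, and therefore

$$\sum v=(v,\Delta u)=(\nabla v,\nabla u)\le\|\nabla v\|\Big(\sum u\Big)^{1/2}.$$

Since $\sum v\gtrsim\ell^2w$ and $\|\nabla v\|^2\le4\ell w$, we get $\sum u\gtrsim\ell^3w$. Now use $G\ge G_Q$ and sum over cells.

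For (i), we first show that (6) holds on a whole frame. Write $\mathcal E$ for its right side, with norms over the frame. On each of the four straight parts, $\psi$ is linear across the frame. These parts are admissible, after a rotation if necessary, so (6) holds on each. Each corner square is compared with an adjacent $w\times w$ square by the ordinary Poincaré inequality. It remains to compare the means $m_1,m_2$ of $U$ on two consecutive straight parts, each of length $\ell'$.

Take $v=\chi g$ with $\chi=\min(d-1,w-d)$. Following the flow, let $g$ rise from $0$ to $1$ in steps $1/\ell'$ along the first part. It equals $1$ in the corner, falls to $0$ in the same way along the second part, and vanishes elsewhere. Summation by parts along the loops gives

$$(v,\Delta U)=(\nabla v,\nabla U)+\frac1{\ell'}\Big(\sum_{\rm first}\chi U-\sum_{\rm second}\chi U\Big).$$

We have $|v|\le w$, $|\nabla v|\le2$ and $\ell'\le3w^2$, so the bracket is $\lesssim w\mathcal E$. On each part $\sum\chi\approx\ell w^2$, and replacing $U$ by its mean changes $\sum\chi U$ by $\lesssim w\mathcal E$. Hence $\ell w|m_1-m_2|\lesssim\mathcal E$, which proves (6) on the frame.

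Now let $U=u^2$, and let $m_Q$ be its mean on the frame of $Q$. A cell of level $0$ counts as its own frame; its size is bounded, so the ordinary Poincaré inequality covers it. If $Q'$ is one of the four subcells of $Q$, their frames touch along a length of order $\ell$. Compare the two touching pieces along perpendicular lines, and apply (6) and (7) to both frames. This gives

$$|m_Q-m_{Q'}|\lesssim\sqrt{(m_Q+m_{Q'})\delta}+\delta,\qquad\delta=\frac w\ell\sum_{\text{both frames}}e_u.$$

It follows that $|\sqrt{m_Q}-\sqrt{m_{Q'}}|\lesssim\sqrt\delta$.

Chains of nested cells have at most $n\le K$ links. So the mean on any frame inside $Q$ is $\lesssim m_Q+\sum\delta$, with the sum taken along its chain. Multiply by the area of that frame and add over all frames, which tile $Q$. A link ending at $Q'$ receives total weight $|Q'|$, and each frame takes part in at most five links. For $Q$ of level $k$ we obtain

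$$\sum_Qu^2\lesssim\ell_k^2m_Q+\ell_kw_k\sum_Qe_u.\tag{10}$$

Let $N_k$ contain a central site of the top side of each frame of level $k,\dots,n-1$. Apply Lemma 4 to a rectangle centered at this site and filling a fixed fraction of that side. Together with (6) and (7) on the frame, it gives for a frame of level $i$

$$\sum_{\rm frame}u^2\lesssim w_i^2\sum_{\rm frame}e_u.\tag{11}$$

The outermost frame satisfies (11) without a net point, since $u=0$ in the exterior. By (10) and (11), the bound required in (i) holds on all cells of level $k$. By (11), it also holds on the higher frames with $w_i\le b:=\lfloor\sqrt{\ell_kw_k}\rfloor$.

Cover the remaining frames by squares of half-side $b$ centered on $b\mathbb Z^2$. Add those centers that lie in $\Lambda$ to $N_k$, and apply Lemma 4 to the squares. The number of added points is

$$\lesssim\sum_{i>k}\frac{L^2}{\ell_i^2}\,\frac{\ell_iw_i}{b^2}\lesssim\frac{L^2}{\ell_k^2}.$$

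This proves (i), with $|N_k|\lesssim L^2/A_k$ and $N_n=\emptyset$. Lemma 5 completes the proof. ∎

**Proof of Theorem 3.** By the Abelian property we may relax the relays first whenever they are unstable. When a non-relay site $x$ topples, each adjacent relay of degree $d$ receives $d$ grains. It topples exactly once and returns to its previous height. One grain goes back to $x$, and one goes to each other neighbor of the relay.

Let $r_x$ be the number of relays adjacent to $x$, and put $\eta_x=h_x-r_x$. The degree of $x$ in $\Gamma^*$ is $H_x-r_x$. So both the threshold and the net transfer for $\eta$ are those of the BTW model on $\Gamma^*$.

Take $\eta$ stationary for that model, and take the relay heights independent and uniform. A grain added at a relay raises its height modulo $d$ and, on overflow, adds one grain to each neighbor. Every addition thus preserves this product measure, which is therefore the unique stationary measure. This proves the first claim.

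A relay topples once for each toppling of a neighbor. So for a non-relay source, $S$ lies between the BTW size and a constant multiple of it. For a relay source, $S$ is at most one plus a constant times the sum of $d$ stationary BTW sizes. Non-relay sites form a fixed fraction of the pile. The BTW moments are bounded below, since raising one height to its maximum preserves recurrence. Averaging over the source gives the claim on moments. ∎

In summary, precise balance guarantees that a site topples at most once in a wave, but it does not fix the exponents. In the balanced families treated here they are fixed by the large-scale behavior of the stream function, which is also known to govern the diffusion of walks in divergence-free fields [22]. The chart below takes the place of the two-way classification of Ref. [7].

| Substrate | Balanced | Exponent of $\langle S\rangle$ | $\tau_w$ | $\tau_b$ | $D$ |
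|---|---|---|---|---|---|
| Flat $\psi$, including BTW | yes | $2$ | $1$ | $3/2$ | $2$ |
| Random rows | yes | $4/3$ | $6/5$ | $7/5$ | $5/3$ |
| Layered, roughness $\zeta$ | yes | $\frac2{1+\zeta}$ | $1+\frac\zeta{2+\zeta}$ | $1+\frac1{2+\zeta}$ | $\frac{2+\zeta}{1+\zeta}$ |
| Nested frames | yes | $1+\kappa$ | $\frac{3-\kappa}2$ | not determined | $2$ |
| Relays | no | as BTW | as BTW | as BTW | as BTW |

Three questions remain open here. For the balanced families we have not determined the moments of complete bulk avalanches for $q\ne1$; these are unknown even for the BTW model. Theorem 1 would give the BTW exponents for the trail substrate of Ref. [7] if its thresholds and the variation of its stream function are $L^{o(1)}$, but we have not proved that they are. Finally, Theorem 3 does not decide whether generic unbalanced TMs belong to the Manna class.
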